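# Totally nonnegative operators, the spectral theorem and Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spectral theorem is proved for irreducible totally nonnegative matrices on $\mathbb N_0$ or $\mathbb Z$, and for continuous totally nonnegative kernels on a non-compact interval, whenever the spectral radius is finite. No symmetry, compactness, band structure or factorization is assumed. The iterates are represented through a positive measure on the positive half-line and through functions holomorphic in a slit plane. The multiplicity is one on a half-line and at most two on the line. The proof rests on dimension-free bounds for the spectral projections of finite totally positive matrices, among them a sharp inequality for their diagonal entries.

As an application, a Karlin–McGregor representation is obtained for totally nonnegative Markov chains with jumps of arbitrary length. It covers birth and death processes and diffusions with time-periodic coefficients.

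## 1. Introduction

For Jacobi matrices and Sturm–Liouville operators the spectral theorem takes a concrete form. On a half-line the operator is diagonalized by one positive measure. On the whole line it is diagonalized by a positive $2\times2$ matrix of measures, the Weyl–Titchmarsh matrix, see [18]. The formula of Karlin and McGregor [9] for birth and death chains is the probabilistic form of this fact. All of it depends on symmetry.

Positivity of minors is a second source of real spectra. By the theory of Kellogg, Gantmacher and Krein, oscillatory matrices and oscillatory kernels on a compact interval have simple positive eigenvalues, whether or not they are symmetric [8, 15]. That theory concerns compact operators and does not reach continuous spectrum.

Branquinho, Foulquié-Moreno and Mañas [1] obtained spectral measures for a class of non-compact, non-normal operators: bounded banded Hessenberg matrices with a positive bidiagonal factorization. They went on to treat several superdiagonals [2], unbounded banded matrices [3] and the associated Markov chains [4], see also [12]. Mañas [13] characterized the banded totally positive matrices that have such a factorization, and found a rank-one spectral density in the Toeplitz case. These results concern matrices on $\mathbb N_0$, and the band is essential to them, because it produces the multiple orthogonal polynomials. For the corner entry alone, it is known that $(T^n)_{00}$ is a Stieltjes moment sequence when $T$ is totally nonnegative and row-finite or column-finite [14].

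This leaves a basic question. Is total nonnegativity enough, by itself, for a spectral theorem? Natural examples call for an answer. The transition operator over one period of a time-periodic birth and death process or diffusion is totally nonnegative, but in general it is not banded, reversible or compact. For periodic parabolic equations on a bounded interval, where compactness is available, see [5].

There are two obstacles. Without a band there is no recurrence relation of finite order. Moreover, the spectral measures of finite sections are signed, even on the diagonal, so their total variation must be bounded independently of the dimension.

A matrix or kernel is *totally nonnegative* (TN) if all its minors are nonnegative, and *totally positive* (TP) if they are all positive. For a real vector $v$, let $S^-(v)$ be the number of sign changes after deleting the zero entries. Let $S^+(v)$ be the largest number of sign changes obtainable by assigning signs to the zero entries. We use three classical results, which can be found in [17, Chapters 2, 3 and 5].

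**Theorem 1 (Eigenvalues).** *A TP matrix of order $N$ has $N$ simple positive eigenvalues. The eigenvalues of its leading principal submatrix of order $N-1$ strictly interlace them.*

**Theorem 2 (Sign changes).** *If $A$ is TP and $v\ne0$, then $S^+(Av)\le S^-(v)$.*

**Theorem 3 (Whitney).** *Every finite TN matrix is a limit of TP matrices.*

In this paper the question is answered affirmatively. Let $T$ be an irreducible TN matrix on $\mathbb N_0$ or $\mathbb Z$ whose finite sections have spectral radii with supremum $\rho<\infty$. Theorem 6 gives
$$
(T^n)_{ab}=\int_{(0,\rho]}\lambda^n\,\Phi_a(\lambda)\,d\Sigma(\lambda)\,\Psi_b(\lambda),\qquad n\ge|a-b|+3 .
$$
Here $\Sigma$ is a positive measure, scalar on $\mathbb N_0$ and $2\times2$ on $\mathbb Z$, and $\Phi_a,\Psi_b$ are holomorphic in
$$
\Omega:=\mathbb C\setminus(-\infty,0].
$$
A threshold linear in $|a-b|$ cannot be avoided. Theorem 8 is the version for integral kernels, in which the spectrum in $(0,\varepsilon]$ is replaced by a remainder $O(\varepsilon^n)$, for every $\varepsilon>0$.

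Three ideas come from earlier work. Passing to the limit from oscillatory sections is the strategy of [1]. The Weyl–Titchmarsh matrix is borrowed from the self-adjoint theory. Non-principal minors of $z-A$, whose zeros lie on the opposite half-line, were used for two-diagonal Hessenberg matrices by Delvaux and López García [6].

Section 2 contains the estimates for finite matrices, Section 3 the spectral theorems, and Section 4 the applications to Markov chains.

## 2. Totally positive matrices and their spectral projections

In this section $A$ is a TP matrix of order $N\ge3$, with eigenvalues $\lambda_1>\dots>\lambda_N>0$ and rank-one spectral projections $E_k$. We put
$$
\chi(z)=\det(z-A),\qquad G(z)=(z-A)^{-1},\qquad \mu^A_{ab}=\sum_k(E_k)_{ab}\,\delta_{\lambda_k}.
$$
Transposing $A$, or reversing the order of both indices, gives again a TP matrix.

A *Pick function* is a holomorphic function on the upper half-plane with nonnegative imaginary part, extended to the lower half-plane by reflection. The zeros and poles of a nonconstant real rational Pick function are real and simple, and its residues are negative.

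### 2.1. Sturm sequences

Let $B_j=(\operatorname{adj}(z-A))_{jN}=\chi\,G_{jN}$ for $1\le j\le N$, and let $B_{N+1}=\chi$. Then $B_N$ is the characteristic polynomial of the leading submatrix of order $N-1$. For $j<N$, the polynomial $B_j$ has degree $N-2$ and leading coefficient $A_{jN}$.

For $1\le o<N$, let $W_o$ be the minor of $A-z$ obtained by deleting the rows $1,N$ and the columns $o,o+1$.

**Lemma 1.** *The polynomials $B_1$ and $W_o$ are positive on $[0,\infty)$.*

*Proof.* The polynomial $B_1$ is the minor of $A-z$ obtained by deleting row $N$ and column $1$. In both submatrices, each surviving entry $A_{cc}-z$ lies immediately above or below the main diagonal. In the expansion in powers of $z$, each factor $-z$ therefore comes with a sign $-1$. The coefficients are sums of minors of $A$, and the constant term is positive. ∎

**Proposition 1 (Sturm sequence).** *For $1\le j\le N$, the quotient $B_{j+1}/B_j$ is a nonconstant Pick function and $B_j$ has only real zeros. In particular, $B_1$ has no zeros in $\Omega$.*

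*Proof.* We first show that, for real $x$ and $2\le j\le N$,
$$
B_j(x)=0\quad\Longrightarrow\quad B_{j-1}(x)B_{j+1}(x)<0. \tag{1}
$$
We have $x\ne0$, because $\pm B_j(0)$ is a minor of $A$. Let $v=(B_1(x),\dots,B_N(x))^\top$, and let $v'$ consist of its first $N-1$ entries. Then
$$
Av=\big(xv',\ xB_N(x)-\chi(x)\big).
$$
If $v'=0$, the first row gives $B_N(x)=0$. Then $x>0$, and $B_1(x)=0$ contradicts Lemma 1. So $v'\ne0$, and Theorem 2 gives
$$
S^+(v')\le S^+(Av)\le S^-(v)\le S^-(v')+1. \tag{2}
$$
There are three cases.

- If $j\le N-2$ and (1) fails, then $S^+(v')\ge S^-(v')+2$, contrary to (2).
- If $j=N-1$, then $v_{N-2}\neq0$ for the same reason, and $S^+(v')\ge S^-(v')+1$. Hence $S^-(v)=S^-(v')+1$, which means $v_{N-2}v_N<0$.
- If $j=N$, then $x>0$ and $S^-(v)=S^-(v')$. So $S^+(xv',-\chi(x))\le S^-(v')$, which forces $-\chi(x)v_{N-1}>0$.

This proves (1).

By Theorem 1, $B_N$ has simple real zeros and $B_{N+1}/B_N$ is a Pick function. Suppose that $j\ge2$, that $B_j$ has simple real zeros, and that $B_{j+1}/B_j$ is a Pick function. By (1), $B_{j-1}/B_j$ has a positive residue at each zero of $B_j$. Since it is finite at infinity, $-B_{j-1}/B_j$ is a nonconstant Pick function, and so is $B_j/B_{j-1}$. By (1), $B_{j-1}$ and $B_j$ have no common zero, so the zeros of $B_{j-1}$ are real and simple. This completes a descending induction. The last assertion follows from Lemma 1. ∎

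Transposition and reversal show that all four quotients
$$
\frac{G_{j+1,N}}{G_{jN}},\qquad \frac{G_{j1}}{G_{j+1,1}},\qquad \frac{G_{N,j+1}}{G_{Nj}},\qquad \frac{G_{1j}}{G_{1,j+1}} \tag{3}
$$
are nonconstant Pick functions, and that $\chi G_{N1}$ has no zeros in $\Omega$ either.

### 2.2. The diagonal entries

Define
$$
\Gamma_{ab}=\frac{G_{aN}G_{1b}}{G_{1N}},\qquad \tilde\Gamma_{ab}=\frac{G_{a1}G_{Nb}}{G_{N1}} .
$$
By Proposition 1, their only possible poles in $\Omega$ are simple poles at the $\lambda_k$. Since $E_k$ has rank one, both have residue $(E_k)_{ab}$ at $\lambda_k$.

Let $\mathscr K$ be the class of real rational functions that are holomorphic in $\Omega$ and take there no value in $(-\infty,0)\cup(1,\infty)$.

**Lemma 2.** *The functions $\kappa_i(z)=-zG_{ii}(-z)$ and $\kappa_i^+(z)=z\,(G_{ii}(z)-\Gamma_{ii}(z))$ belong to $\mathscr K$.*

*Proof.* Let $D=I+(w-1)e_ie_i^\top$ with $w>0$. The formulas for a rank-one perturbation give
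$$
\det(zD+A)=\det(z+A)\big(1+(w-1)\kappa_i\big),\qquad
(\operatorname{adj}(zD-A))_{1N}=B_1\big(1+(w-1)\kappa_i^+\big).
$$
The matrix $D^{-1}A$ is TP. By Theorem 1 and Proposition 1, neither left-hand side vanishes in $\Omega$. So both functions are holomorphic in $\Omega$ and omit every value $1/(1-w)$ with $w>0$, $w\ne1$. ∎

**Lemma 3.** *If $\kappa\in\mathscr K$, then $|\kappa(z)|\le|z|/|\operatorname{Im}z|$. If $\kappa$ is nonconstant, then $\omega=1/\kappa-1$ maps $\Omega$ into $\Omega$, and*
$$
|\omega(z)|\le\frac{4|z|^2}{|\operatorname{Im}z|^2}\,\omega(|z|).
$$
*Moreover, on $(0,\infty)$, $t\omega(t)$ is nondecreasing and $\omega(t)/t$ is nonincreasing.*

*Proof.* A constant in $\mathscr K$ lies in $[0,1]$. A nonconstant $\kappa$ is an open map, so it also omits $0$ and $1$, and $\omega$ maps $\Omega$ into $\Omega$.

The function $F(\zeta)=\sqrt{\omega(\zeta^2)}$ has positive real part for $\operatorname{Re}\zeta>0$, and is real for $\zeta>0$. Its Herglotz representation is therefore
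$$
F(\zeta)=c\,\zeta+\int_{[0,\infty)}\frac{\zeta\,d\nu(s)}{\zeta^2+s^2},\qquad c\ge0,\quad \nu\ge0. \tag{4}
$$
This gives the monotonicity statements. It also gives $|\arg F(\zeta)|\le|\arg\zeta|$ and $|F(\zeta)|\le F(|\zeta|)/\cos(\arg\zeta)$. The first inequality implies $|1+\omega(z)|\ge|\sin\arg z|$, which is the bound for $\kappa$. The second gives the bound for $\omega$, because $2\cos(\theta/2)\ge|\sin\theta|$ for $|\theta|<\pi$. ∎

For $\kappa=\kappa_i$ we have $t\omega(t)\to A_{ii}$ as $t\to\infty$. Hence, for nonreal $z$,
$$
|G_{ii}|\le\frac1{|\operatorname{Im}z|},\qquad
\Big|z-\frac1{G_{ii}}\Big|\le\frac{4|z|^2A_{ii}}{|\operatorname{Im}z|^2},\qquad
|\Gamma_{ii}|,\ |\tilde\Gamma_{ii}|\le\frac2{|\operatorname{Im}z|}. \tag{5}
$$
The bound for $\tilde\Gamma_{ii}$ follows by transposition. The first two bounds, like the next theorem, use only Theorem 1, and they hold for TP matrices of every order.

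**Theorem 4 (Diagonal bound).** *For every TP matrix and every index $i$,*
$$
\sum_k\sqrt{\lambda_k}\,\big|(E_k)_{ii}\big|\le\sqrt{A_{ii}} .
$$

*Proof.* Take $\kappa(z)=\kappa_i(z)=\sum_k(E_k)_{ii}\,z/(z+\lambda_k)$, and let $F$ be as in (4). The function $\tilde F=1/(F+1/F)$ has positive real part, so it has a representation (4) with some measure $\tilde\nu$. Furthermore $\tilde F(\zeta)^2=\kappa(\zeta^2)(1-\kappa(\zeta^2))$. At $s=\sqrt{\lambda_k}$ this yields
$$
\tilde\nu(\{s\})=\lim_{\varepsilon\downarrow0}2\varepsilon\,|\tilde F(\varepsilon+\mathrm is)|=\sqrt{\lambda_k}\,|(E_k)_{ii}| .
$$
Keeping only these atoms in (4), we get for $t>0$
$$
\sum_k\frac{\sqrt{t\lambda_k}}{t+\lambda_k}\,|(E_k)_{ii}|\le\sqrt{\kappa(t)(1-\kappa(t))}.
$$
Multiply by $\sqrt t$ and let $t\to\infty$, using $t(1-\kappa(t))\to A_{ii}$. ∎

**Remark 1.** For an interior index the weights $(E_k)_{ii}$ can be negative, since only a weak form of interlacing holds [16]. The TN matrix with rows $(1,1,0)$, $(1,1,1)$, $(1,1,1)$ has
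$$
(A^n)_{22}=\frac{\varphi^{2n}-\varphi^{-2n}}{\sqrt5},\qquad n\ge1,\qquad \varphi=\frac{1+\sqrt5}2 .
$$
Here one weight is negative, and equality holds in Theorem 4.

### 2.3. Weyl functions and the off-diagonal entries

From now on we assume $\lambda_1<1$. The entries of $G(z)=\sum_nA^nz^{-n-1}$ are positive for $z>\lambda_1$.

**Lemma 4.** *Let $F$ be a Pick function that is holomorphic and real on $(1,\infty)$, with Nevanlinna measure $\nu$. Let $z$ be nonreal with $|z|\le r$. The following hold with a constant $C$ depending only on $r$.*

1. *$F$ is nondecreasing and concave on $(1,\infty)$, $\nu([0,1])\le4F'(2)$, and $|F(z)|\le C(|F(2)|+F'(2))/|\operatorname{Im}z|$.*
2. *If $F>0$ on $(1,\infty)$, then $F'(2)\le F(2)$ and $|F(z)/F(2)|^{\pm1}\le C/|\operatorname{Im}z|$.*

*Proof.* For some $c\ge0$,
$$
F(z)=F(2)+(z-2)\Big(c+\int_{(-\infty,1]}\frac{d\nu(s)}{(s-z)(s-2)}\Big),\qquad F'(2)=c+\int\frac{d\nu(s)}{(s-2)^2}.
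$$
Together with $|s-2|/|s-z|\le1+|z-2|/|\operatorname{Im}z|$, this gives (1). In (2), concavity gives $F'(2)\le F(2)$, and we apply (1) to $F$ and to $-1/F$. ∎

Fix an index $o<N$ and put
$$
f_a=\frac{G_{aN}}{G_{oN}},\qquad g_a=\frac{G_{a1}}{G_{o1}},\qquad f^*_b=\frac{G_{Nb}}{G_{No}},\qquad g^*_b=\frac{G_{1b}}{G_{1o}} .
$$
Then $\Gamma_{ab}=f_a\Gamma_{oo}g_b^*$ and $\tilde\Gamma_{ab}=g_a\tilde\Gamma_{oo}f_b^*$. Jacobi's identity for the minors of an inverse gives
$$
f_{o+1}-g_{o+1}=\frac{W_o}{\chi\,G_{oN}G_{o1}},
$$
which is positive on $(\lambda_1,\infty)$ by Lemma 1.

**Definition 1 (Weyl functions).** With $\beta=g_{o+1}(2)$ and $\delta=f_{o+1}(2)-\beta>0$, let
$$
p=\frac{f_{o+1}-\beta}{\delta},\qquad q=\frac{g_{o+1}-\beta}{\delta},\qquad
M=\frac1{p-q}\begin{bmatrix}1&\frac{p+q}2\\[2pt] \frac{p+q}2&pq\end{bmatrix}.
$$

By (3), $p$ and $-q$ are Pick functions. We have $p(2)=1$, $q(2)=0$, and $p-q>0$ on $(1,\infty)$. Lemma 4 then gives
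$$
p'(2)-q'(2)\le1,\qquad |p|,\ |q|,\ |p-q|^{-1}\le\frac{C}{|\operatorname{Im}z|}\quad(|z|\le r), \tag{6}
$$
where $C$ depends only on $r$. These bounds do not involve $\delta$, which may be arbitrarily small.

**Definition 2 (Spectral data).** The *one-sided data* of $A$ are, with $o=1$,
$$
\Phi^A_a=f_a,\qquad \Psi^A_b=f_b^*,\qquad \Sigma^A=\mu^A_{11}.
$$
The *two-sided data* of $A$ at $o$ are
$$
\Phi^A_a=\frac1{p-q}\begin{bmatrix}pg_a-qf_a& f_a-g_a\end{bmatrix},\qquad
\Psi^A_b=\begin{bmatrix}p\Gamma_{ob}-q\tilde\Gamma_{ob}\\ \tilde\Gamma_{ob}-\Gamma_{ob}\end{bmatrix},\qquad
\Sigma^A=\sum_{s>0}\big(\operatorname{Res}_{s}M\big)\,\delta_s .
$$

The equations $A\Phi^A=z\Phi^A$ and $\Psi^AA=z\Psi^A$ hold at every index $1<j<N$. For the one-sided data they also hold at $j=1$.

**Proposition 2 (Factorization of the spectral measures).** *For both kinds of data, $\Phi_a^A$ and $\Psi_b^A$ are holomorphic in $\Omega$. The measure $\Sigma^A$ is positive semidefinite, is supported in $(0,\lambda_1]$, and has total trace at most $8$. Moreover,*
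$$
d\mu^A_{ab}=\Phi^A_a\,d\Sigma^A\,\Psi^A_b .
$$

*Proof.* Consider first the one-sided data. They are holomorphic in $\Omega$ by Proposition 1. The weights $(E_k)_{11}$ are positive by Theorem 1 applied to the reversed matrix, and their sum is $1$. The factorization holds because $E_k$ has rank one.

Now consider the two-sided data. For real $c$,
$$
\begin{bmatrix}c&1\end{bmatrix}M\begin{bmatrix}c\\1\end{bmatrix}=\Big(\frac1{q+c}-\frac1{p+c}\Big)^{-1},\qquad M_{11}=\frac1{p-q}.
$$
Thus $-u^\top Mu$ is a Pick function for every real vector $u$. It follows that the poles of $M$ are real and simple, with positive semidefinite residues. None of them lies in $(\lambda_1,\infty)$. By (6), $-\operatorname{tr}M'(2)=p'(2)-2q'(2)\le2$, and Lemma 4 bounds the total trace by $8$.

The function $\Phi^A_a$ has no nonreal poles, by (3) and (6). Each of its two components solves the rows $2,\dots,N-1$ of $(z-A)v=0$, and
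$$
\Phi^A_o=\begin{bmatrix}1&0\end{bmatrix},\qquad \Phi^A_{o+1}=\begin{bmatrix}\beta&\delta\end{bmatrix}.
$$
By Cramer's rule, the components of every other $\Phi_a^A$ are polynomials divided by $W_o$. By Lemma 1 they have no positive poles.

The matrix $\Delta=\Gamma-\tilde\Gamma$ is holomorphic in $\Omega$, because the residues cancel. The components of $\Psi^A_b$ are $(\Delta_{o+1,b}-\beta\Delta_{ob})/\delta$ and $-\Delta_{ob}$, so they are holomorphic too.

Finally, direct multiplication gives
$$
M\Psi^A_b=\frac{\Gamma_{ob}}2\begin{bmatrix}1\\p\end{bmatrix}+\frac{\tilde\Gamma_{ob}}2\begin{bmatrix}1\\q\end{bmatrix},\qquad
\Phi^A_a\begin{bmatrix}1\\p\end{bmatrix}=f_a,\qquad
\Phi^A_a\begin{bmatrix}1\\q\end{bmatrix}=g_a .
$$
Hence $\Phi^A_aM\Psi^A_b=\frac12(\Gamma_{ab}+\tilde\Gamma_{ab})$. Taking residues on $(0,\infty)$ proves the factorization. ∎

Put
$$
\tau_A(a,b)=\prod_{\min(a,b)\le j<\max(a,b)}\min(A_{j,j+1},A_{j+1,j}).
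$$

**Theorem 5 (Off-diagonal bound).** *Let $\lambda_1<1$. For each compact set $Q\subset\Omega$ there is a constant $C_Q$, depending only on $Q$, such that both kinds of data satisfy*
$$
\|\Phi^A_b\|+\|\Psi^A_b\|\le\frac{C_Q^{\,|b-o|+2}}{\tau_A(o,b)}\qquad\text{on }Q. \tag{7}
$$
*There is an absolute constant $C$ such that, for all $a,b$,*
$$
\int\lambda^{|a-b|+2}\,d|\mu^A_{ab}|(\lambda)\le\frac{C^{\,|a-b|+2}}{\tau_A(a,b)} . \tag{8}
$$

*Proof.* A column $v$ of $G(2)$ is positive and satisfies $Av\le2v$. Hence
$$
A_{j+1,j}/2\le v_{j+1}/v_j\le2/A_{j,j+1}.
$$
The rows of $G(2)$ satisfy the transposed inequalities. By Lemma 4, for $|z|\le r$, each quotient in (3) and its reciprocal are bounded by $C/(\tau_A(j,j+1)|\operatorname{Im}z|)$.

Each of $f_b,g_b,f_b^*,g_b^*$ is a product of $|b-o|$ such factors. With (5) and (6), every component $F$ of $\Phi_b^A$ or $\Psi_b^A$ therefore satisfies
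$$
|F(z)|\le L\,|\operatorname{Im}z|^{-m},\qquad m=|b-o|+2,\quad L=C^m/\tau_A(o,b),\quad |z|\le r .
$$

It remains to cross the positive axis. Let $\lambda>0$ and $s=\lambda/2$, and take $r\ge\lambda+s$. On the circle $|z-\lambda|=s$ we have $|(z-\lambda)^2-s^2|=2s|\operatorname{Im}z|$. The maximum principle, applied to $((z-\lambda)^2-s^2)^mF(z)$, gives
$$
|F(z)|\le L\,(6/\lambda)^m,\qquad |z-\lambda|\le\lambda/4 .
$$
This proves (7).

For $a<b$, take the two-sided data at $o=a$, and $r=2$. Then $\Phi^A_a=[1\ \ 0]$, and (8) follows from the last bound and Proposition 2. The case $a>b$ follows by transposition, and the case $a=b$ from Theorem 4. ∎

## 3. Spectral theory

### 3.1. Infinite matrices

Let $T$ be a TN matrix indexed by $X=\mathbb N_0$ or $X=\mathbb Z$. We call $T$ *irreducible* if $T_{ab}>0$ whenever $|a-b|=1$. For TN matrices this is the usual notion, because of the echelon pattern of their zeros [7, Chapter 1].

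Let $\rho$ be the supremum of the spectral radii of the finite sections of $T$. It is finite if $T$ is bounded on some weighted $\ell^p$ space.

**Theorem 6 (Spectral theorem for matrices).** *Let $T$ be irreducible and TN, with $\rho<\infty$. Put $d=1$ if $X=\mathbb N_0$, and $d=2$ if $X=\mathbb Z$. There exist*

- *a finite positive semidefinite $d\times d$ matrix measure $\Sigma$ on $(0,\rho]$, and*
- *row vectors $\Phi_a$ and column vectors $\Psi_b$ of length $d$, holomorphic in $\Omega$ and real on $(0,\infty)$,*

*such that the measures $d\mu_{ab}=\Phi_a\,d\Sigma\,\Psi_b$ have the following properties.*

1. *For $n\ge|a-b|+3$,*
$$
(T^n)_{ab}=\int_{(0,\rho]}\lambda^n\,d\mu_{ab}(\lambda), \tag{9}
$$
*and the integral converges absolutely. This determines $\mu_{ab}$ uniquely.*
2. *We have $\int\sqrt\lambda\,d|\mu_{aa}|\le\sqrt{T_{aa}}$. For $a=b$, formula (9) holds for all $n\ge1$.*
3. *If $d=1$, then $\Phi_0=\Psi_0=1$, so that $\Sigma=\mu_{00}$.*
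4. *If $\sum_bT_{ab}\,r^{|b|}/\tau_T(0,b)<\infty$ for all $a\in X$ and $r>0$, then $T\Phi(z)=z\Phi(z)$ in $\Omega$. The same condition on $T^\top$ gives $\Psi(z)T=z\Psi(z)$.*

*Proof.* After scaling, we may assume $\rho<1$. Exhaust $X$ by finite intervals $X_\ell\ni0$, and let $T_\ell$ be the corresponding sections. By Theorem 3, choose TP matrices $A_\ell$ on $X_\ell$, so close to $T_\ell$ that:

- $\lambda_1(A_\ell)<\min(1,\rho+1/\ell)$;
- the entries of $A_\ell^n-T_\ell^n$ are at most $1/\ell$ in modulus, for $n\le\ell$;
- each entry of $A_\ell$ next to the diagonal is at least half that of $T$;
- $\max_{a,b}|(A_\ell-T_\ell)_{ab}|\cdot\sum_{b\in X_\ell}\ell^{|b|}/\tau_T(0,b)\le1/\ell$.

By monotone convergence, $(A_\ell^n)_{ab}\to(T^n)_{ab}$.

Take the one-sided data of $A_\ell$ if $d=1$, and the two-sided data at the site $0$ if $d=2$. By (7) and Montel's theorem, along a subsequence all $\Phi_a^{A_\ell}$ and $\Psi_b^{A_\ell}$ converge locally uniformly in $\Omega$. By Proposition 2 and Helly's theorem, we may also assume that $\Sigma^{A_\ell}$ converges vaguely on $(0,\infty)$. Call the limits $\Phi_a,\Psi_b,\Sigma$. The measure $\Sigma$ is carried by $(0,\rho]$, and $\mu^{A_\ell}_{ab}\to\mu_{ab}$ vaguely on $(0,\infty)$.

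By (8), for $n\ge|a-b|+3$ we have
$$
\int_{(0,\varepsilon]}\lambda^n\,d|\mu_{ab}^{A_\ell}|\le C_{ab}\,\varepsilon
$$
uniformly in $\ell$. So no mass is lost at the origin, and $(A_\ell^n)_{ab}=\int\lambda^nd\mu^{A_\ell}_{ab}$ passes to the limit. This is (9). Uniqueness follows from the Weierstrass approximation theorem.

Part (2) follows in the same way from Theorem 4, and (3) is clear from Definition 2. For (4), fix $a$. For large $\ell$,
$$
\sum_b(A_\ell)_{ab}\Phi_b^{A_\ell}=z\Phi_a^{A_\ell}.
$$
By (7) and the last two requirements on $A_\ell$, we may pass to the limit by dominated convergence. The argument for $\Psi$ is the same. ∎

**Remark 2.** The threshold in (9) must grow linearly. Consider the TN matrix on $\mathbb N_0$ with $T_{ab}=1$ for $b\le a+1$, and $T_{ab}=0$ otherwise. Substitution in the resolvent equation shows that
$$
\sum_n(T^n)_{0b}\,z^{-n-1}=\Big(\frac{1-\sqrt{1-4/z}}2\Big)^{b+1}.
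$$
By Stieltjes inversion,
$$
d\mu_{0b}=\pi^{-1}\lambda^{-(b+1)/2}\sin((b+1)\theta)\,d\lambda,\qquad \lambda=4\cos^2\theta,\quad 0<\theta<\pi/2 .
$$
For even $b$, the integral in (9) diverges when $n<b/2$.

**Remark 3.** For the Hessenberg matrices of [1], part (4) shows that the $\Phi_a$ are the type II recursion polynomials. By uniqueness, $\Psi_b\,d\Sigma$ is the type I linear form $\sum_cA_b^{(c)}d\psi_c$ of [1], restricted to $(0,\rho]$. In the banded case, [1, 2] give more at the origin, since their formulas hold from $n=0$ on.

### 3.2. Estimates for integral kernels

Now let $X$ be a real interval, bounded or not, that is either of the form $[0,\xi)$ or open and containing $0$. Let $K$ be a continuous TN kernel on $X\times X$ with $K(x,x)>0$. Its iterates are
$$
K_1=K,\qquad K_{n+1}(x,y)=\int_XK_n(x,u)K(u,y)\,du .
$$
Let $\rho$ be the supremum of the spectral radii of the restrictions of $K$ to compact subintervals. We assume $\rho<\infty$, which holds if $K$ is bounded on some $L^p(X)$. After scaling, $\rho<1$.

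Exhaust $X$ by compact intervals $X_\ell\ni0$. Let $x_1<\dots<x_N$ be the points of $X_\ell\cap h\mathbb Z$, where $h=h_\ell\to0$. Let $[x]$ be the index of a grid point nearest to $x$, and put $o=[0]$. Choose TP matrices $A=A_\ell$ with
$$
|A_{ij}/h-K(x_i,x_j)|\le\varepsilon_\ell\to0 .
$$
For fixed $\ell$ and $n$, as $h$ and $\varepsilon_\ell$ tend to zero, $A^n/h$ converges uniformly to the $n$-th iterate of $K$ on $X_\ell$. Also $\lambda_1(A)^n\le\|A^n\|_\infty$. So we can choose $h_\ell$ and $\varepsilon_\ell$ small enough that
$$
\lambda_1(A)<\min(1,\rho+1/\ell),\qquad h^{-1}(A^n)_{[x][y]}\to K_n(x,y)\quad(\ell\to\infty).
$$
We identify indices with grid points. Below, $\ell$ is large, and the positive constants $c,C$ do not depend on $\ell$.

The bound (7) degenerates as $h\to0$. To cross the real axis we use instead the log-log theorem [11, §VII.D.7].

**Theorem 7 (Levinson–Sjöberg).** *Let $\mathcal M:(0,r)\to[e,\infty)$ be decreasing, with $\int_0^r\log\log\mathcal M<\infty$. The functions holomorphic in a rectangle $(s,t)\times(-r,r)$ that satisfy $|F(z)|\le\mathcal M(|\operatorname{Im}z|)$ are uniformly bounded on its compact subsets.*

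Call a sequence of functions *tame* if, on each compact subset of $\mathbb C\setminus\{0\}$, it is bounded by $C\exp(C|\operatorname{Im}z|^{-m})$ for some $C$ and $m$. Sums and products of tame sequences are tame. By Theorem 7, a tame sequence that is holomorphic in an open subset of $\mathbb C\setminus\{0\}$ is locally bounded there.

**Lemma 5 (Resolvent kernel).** *Let $R(z)=zG(z)-I=\sum_{n\ge1}A^nz^{-n}$, and let $J\subset X$ be a compact interval. Then $R_{ab}/h$ is tame, uniformly for $a,b\in J$. In particular, $R_{ab}(2)\le Ch$ for $a,b\in J$.*

*Proof.* Let $S$ be the set of indices in $J$, so that $h|S|\le C$, and let $U$ be its complement. Put
$$
L=z^{-1}\big(A_{SS}+A_{SU}(z-A_{UU})^{-1}A_{US}\big).
$$
Then $R_{SS}=L(I-L)^{-1}$, and Fredholm's formula reads
$$
R_{ab}=\frac1{\det(I-L)}\sum_{V\subset S}(-1)^{|V|}\det\begin{bmatrix}L_{ab}&L_{aV}\\L_{Vb}&L_{VV}\end{bmatrix}.
$$

For $i,j\in S$, consider the TP submatrix of $A$ with rows $U\cup\{i\}$ and columns $U\cup\{j\}$. Since $S$ is an interval, $A_{ij}$ lies on the diagonal of this submatrix. The corresponding diagonal entry of its resolvent is $1/(z-zL_{ij})$. The second bound in (5) therefore gives, on compact subsets of $\mathbb C\setminus\{0\}$,
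$$
|L_{ij}|\le h\Lambda,\qquad \Lambda=C|\operatorname{Im}z|^{-2}.
$$
By Hadamard's inequality, the sum in Fredholm's formula has modulus at most
$$
h\sum_{k\ge0}\frac{(k+1)^{(k+1)/2}\Lambda^{k+1}C^k}{k!}\le h\exp\big(C(1+\Lambda^2)\big).
$$

Next, $1/\det(I-L)=z^{|S|}\det(z-A_{UU})/\det(z-A)$. Delete the indices of $S$ one at a time. This writes the quotient as a product of $|S|$ factors $z\hat G_{jj}$, where each $\hat G$ is the resolvent of a principal submatrix of $A$. By (5),
$$
|z\hat G_{jj}-1|=|\hat G_{jj}|\,|z-1/\hat G_{jj}|\le Ch|\operatorname{Im}z|^{-3}.
$$
So the product has modulus at most $\exp(C|\operatorname{Im}z|^{-3})$. The last assertion follows because $R$ is holomorphic in $|z|>1$. ∎

**Lemma 6 (Harnack inequality).** *Let $\lambda\in\{3/2,2\}$. Let $v$ be the last column or row of $G(\lambda)$, or, if $X$ is open, the first column or row. For every compact interval $J\subset X$, we have $v_a\le Cv_b$ for all $a,b\in J$.*

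*Proof.* By transposition we may assume that $v$ is a column. By a finite covering, it suffices to prove the inequality near each point $x\in X$.

Choose a compact interval $J$ that is a neighbourhood of $x$ in $X$, with $K>0$ on $J\times J$. Then $ch\le A_{ij}\le Ch$ for $i,j\in J$, and $(Av)_i=\lambda v_i$ for $i\in J$. Put $\bar v=h\sum_{j\in J}v_j$. Clearly $v_b\ge c\bar v$ for $b\in J$.

Let $a$ lie in a fixed smaller neighbourhood of $x$, and split the sum $\lambda v_a=\sum_uA_{au}v_u$. The terms with $u\in J$ contribute at most $C\bar v$. If $u$ lies to the right of $J$, and $i\in J$ with $i>a$, then positivity of a $2\times2$ minor gives
$$
A_{au}\le A_{iu}A_{aa}/A_{ia}\le CA_{iu}.
$$
So these terms contribute at most $Cv_i$. There are at least $c/h$ such indices $i$, and averaging over them gives the bound $C\bar v$. The terms to the left of $J$ are treated in the same way. They are absent when $x$ is the endpoint of $X$. Hence $v_a\le C\bar v\le Cv_b$. ∎

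**Lemma 7.** *For fixed $x\in X$, the sequences $f_{[x]}$ and $f^*_{[x]}$ are tame. If $X$ is open, so are $g_{[x]}$, $g^*_{[x]}$, $\Gamma_{oo}/h$ and $\tilde\Gamma_{oo}/h$.*

*Proof.* Up to sign, $\log f_{[x]}$ is a sum of logarithms of quotients in (3). Such a sum is a Pick function, holomorphic and real on $(1,\infty)$. By Lemma 6 it is bounded at $3/2$ and at $2$, so by concavity its derivative at $2$ is bounded. Lemma 4 gives $|\log f_{[x]}|\le C/|\operatorname{Im}z|$ on bounded sets. The same argument applies to $f^*_{[x]}$, $g_{[x]}$ and $g^*_{[x]}$.

Let $X$ be open. Let $S$ be the set of indices in a compact interval around $0$, and let $U$ be its complement. Put
$$
\phi=G(2)e_N,\qquad v=G(2)(\mathbf 1_S\phi),
$$
where $\mathbf 1_S\phi$ is $\phi$ with its entries outside $S$ replaced by zero. By Lemmas 5 and 6, $v\le C_1\phi$ on $S$. On $U$ we have $(2-A)(C_1\phi-v)\ge0$. Since $A_{US}$ and $(2-A_{UU})^{-1}$ are nonnegative, it follows that $v\le C_1\phi$ everywhere.

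At the index $1$ this inequality reads $\sum_{j\in S}\Gamma_{jj}(2)\le C_1$. By Lemma 6, $\Gamma_{jj}(2)\ge c\,\Gamma_{oo}(2)$ for $j\in S$. Since $|S|\ge c/h$, we conclude that $\Gamma_{oo}(2)\le Ch$.

Now use the identity
$$
z\Gamma_{oo}=R_{oo}+(1-\kappa_o^+).
$$
As $R_{oo}(2)\ge0$, it gives $0\le1-\kappa_o^+(2)\le Ch$. If $\kappa^+_o$ is constant, this bounds $1-\kappa_o^+$ everywhere. Otherwise $\omega=1/\kappa_o^+-1$ satisfies $\omega(2)\le Ch$, and Lemma 3 gives
$$
|1-\kappa_o^+|=|\omega|\,|\kappa_o^+|\le Ch|\operatorname{Im}z|^{-3}
$$
on compact subsets of $\mathbb C\setminus\{0\}$. With Lemma 5, this shows that $\Gamma_{oo}/h$ is tame. Transposition gives the result for $\tilde\Gamma_{oo}/h$. ∎

### 3.3. The spectral theorem for kernels

**Theorem 8 (Spectral theorem for kernels).** *Let $K$ be a continuous TN kernel on $X$, with $K(x,x)>0$ and $\rho<\infty$. Put $d=1$ if $X=[0,\xi)$, and $d=2$ if $X$ is open. There exist*

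- *a locally finite positive semidefinite $d\times d$ matrix measure $\Sigma$ on $(0,\rho]$, and*
- *row vectors $\Phi_x$ and column vectors $\Psi_y$ of length $d$, holomorphic in $\Omega$ and real on $(0,\infty)$,*

*such that, for all $x,y\in X$ and every $\varepsilon>0$,*
$$
K_n(x,y)=\int_{(\varepsilon,\rho]}\lambda^n\,\Phi_x(\lambda)\,d\Sigma(\lambda)\,\Psi_y(\lambda)+O(\varepsilon^n),\qquad n\ge1. \tag{10}
$$
*The implied constant depends on $K,x,y,\varepsilon$. The measures $\Phi_x\,d\Sigma\,\Psi_y$ are uniquely determined by (10). If $d=1$, then $\Phi_0=\Psi_0=1$.*

*Proof.* Put $\nu_\ell=h^{-1}\mu^A_{[x][y]}$. We factor this measure by Proposition 2.

If $d=1$, use the one-sided data and attach the factor $h^{-1}$ to $\Sigma^A$. The resulting measures are locally bounded on $(0,\infty)$, because $h^{-1}\int\lambda\,d\Sigma^A=A_{11}/h$ is bounded. If $d=2$, use the two-sided data at $o$ and attach the factor $h^{-1}$ to $\Psi^A$.

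In both cases, the two outer factors are tame, by Lemma 7 and (6). They are holomorphic in $\Omega$, so they are locally bounded there. Take limits along a free ultrafilter on $\ell$, which handles all $x$ and $y$ at once. We obtain $\Phi_x,\Psi_y,\Sigma$, with
$$
\nu_\ell\to\Phi_x\,d\Sigma\,\Psi_y
$$
vaguely on $(0,\infty)$. The total variation of $\nu_\ell$ is bounded on each interval $[\varepsilon,1]$.

Let $\eta$ be continuous, equal to $0$ on $[0,\varepsilon/4]$ and to $1$ on $[\varepsilon/2,\infty)$. Consider
$$
F_\ell(z)=\int\frac{\lambda\,(1-\eta(\lambda))}{z-\lambda}\,d\nu_\ell(\lambda)
=\frac{R_{[x][y]}(z)}h-\int\frac{\lambda\,\eta(\lambda)}{z-\lambda}\,d\nu_\ell(\lambda).
$$
The first expression shows that $F_\ell$ is holomorphic outside $[0,\varepsilon/2]$. The second, with Lemma 5, shows that it is tame. So $F_\ell$ is uniformly bounded on $|z|=\varepsilon$. Cauchy's estimate for its Laurent coefficients gives
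$$
\Big|h^{-1}(A^n)_{[x][y]}-\int\lambda^n\eta\,d\nu_\ell\Big|\le C\varepsilon^n,\qquad n\ge1 .
$$
Pass to the limit. The interval $[\varepsilon/4,\varepsilon]$ contributes $O(\varepsilon^n)$ to the limiting integral, and (10) follows.

For uniqueness, suppose that a finite signed measure on $(\varepsilon,\rho]$ has moments $O(\varepsilon^n)$. Its Cauchy transform is then holomorphic in $|z|>\varepsilon$, so the measure vanishes. ∎

The value $d=2$ cannot be lowered. For the heat kernel on $\mathbb R$, the spectral density is proportional to $\cos k(x-y)$, which has rank two.

**Corollary 1 (Real spectrum).** *Under the hypotheses of Theorem 6 or Theorem 8, the Green function $\sum_{n\ge1}(T^n)_{ab}z^{-n}$, respectively $\sum_{n\ge1}K_n(x,y)z^{-n}$, continues holomorphically from $|z|>\rho$ to $\mathbb C\setminus[0,\rho]$.*

*Proof.* For every $\varepsilon>0$, it is the sum of a Cauchy transform of a measure on $(\varepsilon,\rho]$ and a function holomorphic in $|z|>\varepsilon$. ∎

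This holds even when the spectrum of the operator on $\ell^2$ or $L^2$ contains nonreal points.

## 4. Applications to Markov chains

### 4.1. Finite Markov chains

Return probabilities of TN chains obey a bound of the kind known for reversible chains. The bound involves neither the number of states nor the condition number of an eigenbasis.

**Corollary 2.** *Let $P$ be a finite irreducible TN stochastic matrix, with stationary distribution $\pi$ and second largest eigenvalue $\lambda_2$. Then*
$$
|(P^n)_{aa}-\pi_a|\le\lambda_2^{\,n-1/2}\sqrt{P_{aa}},\qquad n\ge1 .
$$

*Proof.* For a TP matrix $A$, Theorem 4 gives
$$
|(A^n)_{aa}-\lambda_1^n(E_1)_{aa}|\le\lambda_2^{\,n-1/2}\sqrt{A_{aa}}.
$$
Let $A\to P$. Since $1$ is a simple eigenvalue of $P$, we have $(E_1)_{aa}\to\pi_a$. ∎

### 4.2. Countably infinite Markov chains

**Theorem 9 (Karlin–McGregor representation).** *Let $P$ be an irreducible TN stochastic matrix on $\mathbb N_0$ or $\mathbb Z$. Its transition probabilities are given by (9), with $\rho\le1$. On $\mathbb N_0$ the following hold.*

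1. *The chain is recurrent if and only if $\int(1-\lambda)^{-1}d\Sigma(\lambda)=\infty$.*
2. *It is positive recurrent if and only if $\Sigma(\{1\})>0$. In that case $\pi_b=\Sigma(\{1\})\,\Psi_b(1)$.*
3. *In the positive recurrent case, all $(P^n)_{ab}$ converge exponentially fast if and only if $1$ is isolated in the support of $\Sigma$.*

*Proof.* The sections of $P$ are substochastic, so $\rho\le1$ and Theorem 6 applies. On $\mathbb N_0$ we have $(P^n)_{00}=\int\lambda^nd\Sigma$ for $n\ge1$, and summing over $n$ gives (1).

The chain is aperiodic, because $P_{00}P_{11}\ge P_{01}P_{10}>0$. By dominated convergence, $(P^n)_{0b}\to\Sigma(\{1\})\Psi_b(1)$, which gives (2).

If $1$ is isolated in the support, then (9) gives exponential convergence of every entry. Conversely, $(P^n)_{00}-\pi_0=\int_{(0,1)}\lambda^nd\Sigma$, and $\Sigma$ is positive. So exponential decay forces a gap below $1$. ∎

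### 4.3. Time-periodic processes

For a Markov process on an ordered space in which two paths cannot cross without meeting, Karlin and McGregor [10] identified the minors of the transition kernel with non-collision probabilities. Their path-switching argument does not use homogeneity in time. So the transition operators of the following processes over one period are TN.

**Birth and death processes.** Consider a birth and death process on $\mathbb N_0$ or $\mathbb Z$ whose rates depend arbitrarily on the state and continuously and periodically on time. Assume that the rates of the allowed jumps lie between two positive constants. The matrix $P$ over one period has no zero entries, so it is not banded. Theorem 9 applies to it.

The entries $P_{a,a\pm1}$ are bounded below, and $P_{ab}$ is bounded by a Poisson tail in $|a-b|$. Hence part (4) of Theorem 6 also applies. Thus (9) is an expansion in Floquet solutions whose multipliers lie in $(0,1]$.

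**Diffusions.** Consider a diffusion on $\mathbb R$ with generator $a(x,t)\partial_x^2+b(x,t)\partial_x$. Assume that $a$ and $b$ are bounded, Hölder continuous and periodic in $t$, and that $\inf a>0$. The transition density over one period is continuous and positive, and $\rho\le1$. By Theorem 8, the density over $n$ periods has the representation (10) with $d=2$. No condition on the behaviour of the coefficients as $|x|\to\infty$ is needed.

## Conclusions and outlook

For irreducible operators on a line or half-line with finite spectral radius, total nonnegativity can replace symmetry in the spectral theorem, away from $\lambda=0$. The spectral measures live on the positive axis, and the bounds on the multiplicity are those of Sturm–Liouville theory. The following questions remain open.

1. What is the best threshold in (9)? By Remark 2 and Theorem 6, it lies between about $|a-b|/2$ and $|a-b|+3$.
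2. For which kernels can one let $\varepsilon\to0$ in (10) and obtain an exact formula?
3. Does Theorem 6 extend to $\rho=\infty$ when all powers of $T$ are finite? For banded matrices on $\mathbb N_0$, see [3].
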